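# Classification of Integrable, Tilted, Extended Bose–Hubbard Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** All integrable open extended Bose–Hubbard chains with $L\ge 3$ sites are determined. The density–density interactions, potentials and non-zero tunneling amplitudes are arbitrary, and no bound is placed on the degree of the conserved operators. Apart from chains that are free at each fixed particle number, there are exactly three integrable families. Two of them extend the tilted 3-site model of Links to every length. With only on-site and nearest-neighbour interactions, the three families have no members for $L\ge4$, and the members for $L=3$ are listed.

## 1 Introduction

The Bose–Hubbard model displays chaos from three sites onwards [14], but suitable interactions between sites can restore integrability. Examples are the models on complete bipartite graphs of [20]. These include the triple well of [19], where a tilt produces signatures of chaos [18]. Links [10] constructed an open 3-site chain with on-site and nearest-neighbour interactions that stays integrable when tilted, and gave a complete Bethe ansatz solution.

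Subsequent work treats a staggered global interaction on more general bipartite graphs [6, 11], building on [9], and two models on a cube [1]. All of these results give sufficient conditions for integrability. Proofs of the absence of local charges, such as [15, 16], concern operators of short range in a long chain. They do not decide whether the constraints of [10] are necessary, or whether that model has longer analogues.

In this work a necessary and sufficient condition is obtained for open chains of any length. The integrable chains that are not free have an interaction $U\big(\sum_j h_jN_j\big)^2$, up to terms containing the total particle number. The profile $h_j$ is linear, alternating, or of period four. The alternating chain is of the known bipartite type [6, 9]. The other two appear not to have been noted for general length, and both contain the model of [10] at $L=3$.

The main task is to exclude every other choice of couplings. The first part of that proof adapts Poincaré's method of resonances, as used by Kozlov and Treshchev for exponential interactions [7, 8]. That method gives no information when the interaction has rank one, which is where all the interacting integrable chains lie. An algebraic form of adiabatic averaging, carried to second order, is developed for this case.

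Section 2 introduces the integrable families and their conserved operators. Section 3 gives the classification and its consequences for nearest-neighbour interactions, and Section 4 concludes. The technical parts of the proof are in the appendices.

## 2 Hamiltonian and symmetries

Let $b_j,b_j^\dagger$, $j=1,\dots,L$, be canonical boson operators, with $L\geq 3$. Put $N_j=b_j^\dagger b_j$ and $N=\sum_jN_j$. Consider

$$H=Q(N_1,\dots,N_L)+\sum_{j=1}^L\mu_jN_j+\sum_{j=1}^{L-1}\mathcal E_j\big(b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j\big).\tag{2.1}$$

Here $Q$ is any real quadratic form, all couplings are real, and every $\mathcal E_j$ is non-zero. Sign changes of the $b_j$ make every $\mathcal E_j$ positive. Set $\mathcal E_0=\mathcal E_L=0$.

Let $\mathcal A$ be the algebra of polynomials in the boson operators, and $\mathcal A_d$ the subspace of degree at most $d$. The *rank* of a subalgebra $\mathcal B$ is the largest integer $r$ with $\liminf_{d\to\infty} d^{-r}\dim(\mathcal B\cap\mathcal A_d)>0$. It counts the independent operators in $\mathcal B$ (Lemma A.1).

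**Definition.** $H$ is *integrable* if there are subalgebras $\mathcal C\subset\mathcal Z\subset\mathcal A$ with
$$H,N\in\mathcal C,\qquad[\mathcal C,\mathcal Z]=0,\qquad\operatorname{rank}\mathcal C+\operatorname{rank}\mathcal Z\ge2L.$$

The usual requirement of $L$ commuting, algebraically independent operators is covered by taking $\mathcal C=\mathcal Z$. The definition also admits superintegrability in the sense of [13]. For $L=3$, a non-integrable $H$ has no operator in $\mathcal A$ that commutes with $H$ and $N$ and is algebraically independent of them.

There are four families. The first is free at each fixed particle number:

**(0)** $Q=N\sum_j\ell_jN_j$, with arbitrary $\ell_j$, $\mu_j$, $\mathcal E_j$.

The other three have the form

$$H=U\eta^2+VN\eta+WN^2+\mu\eta+\nu N+\sum_{j=1}^{L-1}\mathcal E_j\big(b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j\big),\qquad\eta=\sum_jh_jN_j,\tag{2.2}$$

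where $U\ne0$ and $V,W,\mu,\nu$ are arbitrary:

**(I)** $h_j=\frac{L+1}2-j$ and $\mathcal E_j=\mathcal E\sqrt{j(L-j)}$.

**(II)** $h_j=\frac12(-1)^j$, with arbitrary $\mathcal E_j$.

**(III)** $h_j=\sin\frac{\pi j}2$ for all $j$, or $h_j=\cos\frac{\pi j}2$ for all $j$. The sum $\mathcal E_{j-1}^2+\mathcal E_j^2$ takes one value $\Delta$ on all sites with $h_j\neq0$.

The model of [10] is the case $L=3$, $V=0$, $W=U$ of both (I) and (III). The amplitudes in (I) are those used for perfect state transfer [2]. Family (III) includes a chain with uniform tunneling for every odd $L$.

For family (0), let $M(N)$ be the one-particle matrix with diagonal entries $\mu_j+\ell_jN$ and off-diagonal entries $\mathcal E_j$. The operators $I_k=\sum_{i,j}(M(N)^k)_{ij}b_i^\dagger b_j$, $k=0,\dots,L-1$, commute, with $I_0=N$ and $I_1=H$. On the $\mathcal N$-particle sector their joint eigenvalues are $\sum_j\varepsilon_j^kn_j$, where $\sum_j n_j=\mathcal N$. The eigenvalues $\varepsilon_j$ of the Jacobi matrix $M(\mathcal N)$ are distinct. By the Vandermonde determinant, no non-zero polynomial vanishes on these joint spectra for all large $\mathcal N$. Thus the $I_k$ are algebraically independent.

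For (2.2), write the tunneling term as $T_++T_-$ with $[\eta,T_\pm]=\pm T_\pm$. One-body operators are identified with their $L\times L$ matrices. The one-particle space splits into orthogonal blocks, carrying commuting $\mathfrak{su}(2)$ algebras, such that

$$T_\pm=\sum_kJ_kS_k^\pm,\qquad\eta=S^z+\eta_0,\qquad S^z=\sum_kS^z_k,\qquad J_k>0.\tag{2.3}$$

Here $\eta_0$ is a linear combination of the block number operators. In (I) there is a single block, of spin $(L-1)/2$. In (II), the singular value decomposition of $T_+$ gives doublets and singlets.

In (III), let $\mathcal V_{\pm}$ be spanned by the sites with $h_j=\pm1$. The constraint says that $T_-$ on $\mathcal V_+$ and $T_+$ on $\mathcal V_-$ are $\sqrt\Delta$ times isometries. The singular value decomposition of $T_+^2\colon\mathcal V_-\to\mathcal V_+$ gives orthonormal bases $y_i$ of $\mathcal V_+$ and $y_i'$ of $\mathcal V_-$ with
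$$\langle T_-y_i,T_+y'_j\rangle=\Delta s_i\delta_{ij},\qquad 0\le s_i\le1.$$
The blocks are as follows.

- If $0<s_i<1$, the vectors $y_i,T_-y_i,T_+y_i',y_i'$ span a block $\mathbb C^2\otimes\mathbb C^2$, with $y_i=|{\uparrow\uparrow}\rangle$ and $y_i'=|{\downarrow\downarrow}\rangle$. On it $T_\pm=JS^\pm+J'S'^\pm$, where $J^2+J'^2=\Delta$ and $2JJ'=\Delta s_i$.
- If $s_i=1$, they span a triplet with $J^2=\Delta/2$.
- Each remaining basis vector generates a doublet with $J^2=\Delta$. The rest of the space consists of singlets.

The $J_k$ are distinct because the Jacobi matrix $T_++T_-$ has simple spectrum. Indeed, a block containing the coupling $J$ has the eigenvalue $J$ in (II), and $J+\sqrt{\Delta-J^2}$ in (III).

Now define

$$G_k=\sum_{l\ne k}\frac{J_kJ_l(S_k^+S_l^-+S_k^-S_l^+)+(J_k^2+J_l^2)S_k^zS_l^z}{J_k^2-J_l^2}.$$

For arbitrary spins and any constant $\gamma$, the hyperbolic Gaudin operators $G_k+\gamma S_k^z$ commute with each other and with $S^z$ [4, 5]. With $c=\eta_0+(\mu+VN)/(2U)$, put

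$$R_k=R_k^0+2J_kS_k^x,\qquad R^0_k=U\big(G_k+(S^z+2c)S_k^z\big).\tag{2.4}$$

Operators of this type are known from Richardson–Gaudin theory [3, 9, 12, 17]. The $R^0_k$ commute by the result just quoted. For $k\ne l$,

$$[R_k^0,J_lS_l^x]=\frac{2\mathrm iUJ_kJ_l}{J_k^2-J_l^2}\big(J_kS_k^zS_l^y-J_lS_k^yS_l^z\big)$$

is symmetric in $k$ and $l$, so $[R_k,R_l]=0$. Since $\sum_kG_k=0$, the difference $H-\sum_kR_k$ is a polynomial in the block number operators.

To count independent operators, use modes that diagonalise the $S_k^z$. In the filtration (A.1), take $t_j$ to be four times the $S^z$ eigenvalue of mode $j$. The leading symbol of $R_k$ is then $J_kS_k^+$, while $\mathfrak{su}(2)$ invariants keep their usual symbols. The Hamiltonian vector field of $S_k^-$ annihilates the invariants and all $S_l^+$ with $l\ne k$, but not $S_k^+$. Hence the $R_k$ are independent of each other and of the invariants. On a block of dimension at least three, the Casimir invariant is also independent of the block number, since the length of the mean spin varies over unit vectors.

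In (II) and (III), a block of dimension $n\le 4$ therefore supplies $n$ operators: its number operator, its $R_k$, and a Casimir invariant if $n\ge3$. This gives $L$ independent commuting operators.

In (I), let $\mathcal C$ be generated by $N$, $H$ and the Casimir invariant, so that it has rank 3. Let $\mathcal Z$ be generated by $H$ and the $U(1)\times SU(2)$ invariants. The orbits of this compact group have dimension at most four, so $\operatorname{rank}\mathcal Z\ge(2L-4)+1$. Thus all four families are integrable.

## 3 Classification

**Theorem.** *The Hamiltonian (2.1) is integrable if and only if it belongs to one of the families (0), (I), (II), (III). In families (0), (II) and (III) there are $L$ commuting, algebraically independent conserved operators.*

Sufficiency was shown above. Necessity rests on two propositions, proved in Appendices B and C.

**Proposition 1.** *If $H$ is integrable and not in family (0), then $Q=U\eta^2+WN^2$, where $U\ne0$, $\eta=\sum_jh_jN_j$ and $h_j\ne h_{j+1}$ for all $j$.*

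**Proposition 2.** *Suppose that $H$ is integrable and $Q$ has this form. After rescaling $\eta$, one has $h_{j+1}-h_j=\pm1$ and $\mu_j=\mu h_j+\nu$ for all $j$, and*

$$(\operatorname{ad}T_+)^3T_-=T_+^3T_--3T_+^2T_-T_++3T_+T_-T_+^2-T_-T_+^3=0\tag{3.1}$$

*as an identity of $L\times L$ matrices.*

It remains to solve (3.1), which is a Serre relation of affine $\mathfrak{sl}(2)$. If $|h_{j+4}-h_j|=2$, exactly one of its four terms connects sites $j$ and $j+4$, which is impossible. So $h_{j+4}-h_j\in\{0,\pm4\}$. This difference changes by at most 2 when $j$ increases by one, so it is constant. Hence $h$ is linear or has period four.

Up to sign and an additive constant, $h$ is therefore one of the profiles (I), (II), (III). For $L\le4$ these profiles already cover every sequence of steps $\pm1$. The additive constant produces the term $VN\eta$ in (2.2).

For the linear profile, $[T_+,T_-]$ is diagonal with entries $k_j=\mathcal E_j^2-\mathcal E_{j-1}^2$. Equation (3.1) becomes
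$$\mathcal E_j\mathcal E_{j+1}(k_{j+2}-2k_{j+1}+k_j)=0.$$
Thus $\mathcal E_j^2$ is a quadratic polynomial in $j$ vanishing at $0$ and $L$, which gives (I).

For the alternating profile $T_+^2=0$, and there is no constraint.

For the last profile $T_+^3=0$. Put $\Delta_j=\mathcal E_{j-1}^2+\mathcal E_j^2$. The only entries of (3.1) that can be non-zero connect sites $j$ and $j+2$ with $h_j\ne0$. They equal $\pm3\mathcal E_j\mathcal E_{j+1}(\Delta_{j+2}-\Delta_j)$, which gives (III). This proves the Theorem.

The setting of [10] is now settled for every length.

**Corollary.** *Let $Q=\sum_jU_jN_j^2+\sum_jU_{j,j+1}N_jN_{j+1}$. For $L\ge5$, $H$ is integrable only if $Q=0$. For $L=4$, it is integrable only if $Q$ is a multiple of $N(N_1+N_2-N_3-N_4)$, which lies in family (0). For $L=3$, with the normalisation $\mu_2=0$, it is integrable exactly in the following cases:*

1. $U_{12}=U_1$, $\;U_{23}=U_3$, $\;U_1+U_3=4U_2$, $\;\mu_1=-\mu_3$, $\;\mathcal E_1^2=\mathcal E_2^2$;
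2. $U_1=U_3=0$, $\;U_{12}=U_{23}$, $\;\mu_1=\mu_3$;
3. $U_1=-U_3$, $\;U_{12}=U_1+U_2$, $\;U_{23}=U_2+U_3$.

*Proof.* In family (0) the restriction reads $\ell_j+\ell_k=0$ for $|j-k|\ge2$. This gives case 3 and the stated solutions for $L\ge4$.

For the other families use the form of $Q$ in Proposition 1, with steps $\pm1$. If $L\ge4$, the restriction gives $h_1h_3=h_1h_4=h_2h_4$, so $h_1=h_4=0$. This is impossible, because $h_1-h_4$ is an odd integer. For $L=3$, setting the coefficient of $N_1N_3$ to zero in (I) and (II) gives cases 1 and 2, and (III) adds nothing. $\square$

The model of [10] is the subcase $U_1=U_3$ of case 1. Its conditions on the tunneling and the tilt therefore cannot be relaxed, although its mirror symmetry of the interactions can. The Theorem also shows that the triple well of [18, 19] has no third polynomial conserved operator at any non-zero tilt.

## 4 Conclusion

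The integrable open extended Bose–Hubbard chains have been determined for all lengths and all real couplings with non-zero tunneling. The tilted 3-site model continues to longer chains in two ways, through families (I) and (III). Both require interactions beyond nearest neighbours, and the Corollary shows that this is unavoidable.

On each irreducible $\mathfrak{su}(2)$ module, family (I) reduces to the operator diagonalised in [10], with tilt depending on the particle number. That Bethe ansatz therefore applies at every length. Families (II) and (III) reduce to the Richardson–Gaudin system (2.4).

The results concern conserved operators that are polynomial in the bosons. For $L\ge4$, a non-integrable chain may still have some additional conserved operators, and these are not classified here. For family (I) with $L\ge4$, integrability has been established in the superintegrable sense. Closed chains and other graphs remain open.

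## A Leading symbols

Write $z_j,w_j$ for the symbols of $b_j^\dagger,b_j$, with $n_j=z_jw_j$ and $\{w_j,z_k\}=\delta_{jk}$. For any integers $t_j$, the assignment

$$\deg b_j^\dagger=1+t_j,\qquad\deg b_j=1-t_j\tag{A.1}$$

defines a filtration of $\mathcal A$. A commutator of normally ordered terms is their Poisson bracket, up to terms whose degree is lower by at least two.

A second filtration is introduced in Appendix C. For both, the leading symbols of elements of $\mathcal A_d$ are Laurent polynomials with exponents of size $O(d)$. Let $\operatorname{gr}\mathcal B$ be the algebra spanned by the leading symbols of $\mathcal B$. The following is a version of Ziglin's lemma [21].

**Lemma A.1.** *The transcendence degree $t$ of $\operatorname{gr}\mathcal B$ equals $\operatorname{rank}\mathcal B$.*

*Proof.* Choose $t$ operators with algebraically independent leading symbols $f_1,\dots,f_t$. Their ordered monomials are linearly independent, so $\operatorname{rank}\mathcal B\ge t$.

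Choose a $t$-dimensional affine subspace on which the $f_i$ remain independent. Every non-zero element of $\operatorname{gr}\mathcal B$ divides a non-zero polynomial in the $f_i$. Restriction to the subspace is therefore injective on $\operatorname{gr}\mathcal B$. The leading symbols of $\mathcal B\cap\mathcal A_d$ span a space of dimension $\dim(\mathcal B\cap\mathcal A_d)$. After clearing a common denominator, they restrict to polynomials of degree $O(d)$ in $t$ variables. Hence this dimension is $O(d^t)$. $\square$

**Lemma A.2.** *Let $\mathcal F\subset\mathcal F'$ be families of functions on a symplectic manifold of dimension $2n$, with $\{\mathcal F,\mathcal F'\}=0$. Suppose their Jacobian ranks at a point sum to at least $2n$. Then any two functions that commute with $\mathcal F'$ at this point commute with each other there.*

*Proof.* By counting dimensions, the common kernel of the differentials of $\mathcal F'$ is spanned by the Hamiltonian vector fields of $\mathcal F$. It is therefore isotropic. $\square$

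## B Proof of Proposition 1

For $\lambda,\lambda'\in\mathbb Z^L$, put $\omega_\lambda=\partial_\lambda Q$ and $A(\lambda,\lambda')=\partial_\lambda\partial_{\lambda'}Q$, where $\partial_\lambda$ is the directional derivative. Thus $\omega_\lambda$ is a linear form in $n$. Bond $j$ has the vector $\alpha_j=e_j-e_{j+1}$. Write $\omega_j=\omega_{\alpha_j}$ and $A_{jk}=A(\alpha_j,\alpha_k)$.

Assume $H$ is integrable. Select tunneling monomials $X$ and $P$ on two different bonds. Since the chain has no cycles, the $t_j$ can be chosen so that $X$ has degree 4, $P$ has degree 3, and all other one-body terms have degree at most 2. A canonical rescaling makes the coefficients of $X$ and $P$ equal to one. If $F\in\mathcal Z$ has leading symbol $f$ and next homogeneous part $g$, then

$$\{Q+X,f\}=0,\qquad\{Q+X,g\}+\{P,f\}=0.\tag{B.1}$$

Use coordinates $n_j$ and $x_j$, where $x_j$ is either $z_j$ or $1/w_j$. Then $\{n_j,x^\lambda\}=\lambda_jx^\lambda$. They can be chosen as follows.

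- For disjoint bonds with vectors $\alpha,\beta$: $X=x^\alpha$ and $P=x^{\pm\beta}$, with either sign.
- For adjacent bonds $\{i,s\}$ and $\{s,l\}$: put $\alpha=e_i-e_s$ and $\beta=e_s-e_l$. Then $X=z_iw_s=x^\alpha$, and either $P=z_lw_s=x^{-\beta}$ or $P=z_sw_l=n_sx^\beta$.

Suppose $\omega=\omega_\alpha\ne0$, and set

$$a=A(\alpha,\alpha),\quad\kappa=A(\alpha,\beta),\quad u=\frac{x^\alpha}{\omega^2},\quad\sigma(u)=\frac u{1+au/2},\quad\theta(u)=\int_0^u\frac{\mathrm du'}{1+au'/2}.$$

For small $u$, let a tilde denote composition with the map

$$n\mapsto n-\omega\sigma\alpha,\qquad x^\lambda\mapsto x^\lambda e^{-A(\lambda,\alpha)\theta}.\tag{B.2}$$

This map changes $\sum_j\mathrm dn_j\wedge\mathrm d\log x_j$ by $(2u\sigma'-2\sigma+a\sigma^2)\,\mathrm d\omega\wedge\mathrm du/u=0$, so it is canonical. Moreover $\tilde X=\omega^2(\sigma-a\sigma^2/2)$, so $\tilde Q+\tilde X=Q$. Equations (B.1) become

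$$\{Q,\tilde f\}=0,\qquad\{Q,\tilde g\}+\{\tilde P,\tilde f\}=0.\tag{B.3}$$

Each transformed function is a finite sum of monomials $x^\lambda$ times power series in $x^\alpha$, with coefficients in $\mathbb C[n,1/\omega]$. Call $\omega_\lambda$ the *frequency* of $x^\lambda$, since $\{Q,x^\lambda\}=\omega_\lambda x^\lambda$.

By (B.3), $\tilde f$ has frequency zero. It is therefore a finite sum, and $\{\omega,\tilde f\}=0$. By Lemma A.1, the functions $\tilde f$ coming from $\mathcal C$ and $\mathcal Z$ satisfy the hypothesis of Lemma A.2 on a Zariski open set.

**Lemma B.1.** *Let $\omega_j,\omega_k$ be linearly independent. Then $A_{jk}=0$. If the bonds are adjacent, then also $A_{jj}=A_{kk}=0$.*

*Proof.* Expand $\tilde P=\sum_{m\ge0}P_m$ in powers of $u$. For $P=x^{\pm\beta}$,

$$P_m=x^{\pm\beta}\frac{(-u)^m}{m!}\prod_{r=0}^{m-1}\Big({\pm\kappa}+\frac{ra}2\Big).\tag{B.4}$$

For $P=n_sx^\beta$ one has $\tilde P=(n_s+\omega\sigma)x^\beta e^{-\kappa\theta}$ and $\sigma=u\theta'$. So, for $m\ge1$,

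$$P_m=(\kappa n_s-m\omega)\,x^\beta\frac{(-u)^m}{m!}\prod_{r=1}^{m-1}\Big(\kappa+\frac{ra}2\Big).\tag{B.5}$$

The term $P_m$ has frequency $\pm\omega_\beta+m\omega$, with the upper sign in (B.5). Let $\Pi_m$ be the hyperplane on which this frequency vanishes. The component of (B.3) with this frequency gives $\{P_m,\tilde f\}=0$ on $\Pi_m$.

The $\Pi_m$ are distinct, so all but finitely many meet the open set above. Lemma A.2 then gives
$$0=\{\omega,P_m\}=(\pm\kappa+ma)P_m\quad\text{on }\Pi_m.$$
Consequently, *if $(a,\kappa)\ne(0,0)$, then $P_m$ vanishes on $\Pi_m$ for all large $m$.*

For disjoint bonds with $\kappa\ne0$, choose the sign so that $\pm\kappa a\ge0$. Then (B.4) never vanishes, a contradiction.

For adjacent bonds, suppose $(a,\kappa)\ne(0,0)$. Taking $P=x^{-\beta}$ forces $\kappa=ra/2$ for some integer $r\ge0$. Hence $a\ne0$, and the product in (B.5) is non-zero.

Taking $P=n_sx^\beta$ now shows that $\kappa n_s+\omega_\beta$ vanishes on infinitely many $\Pi_m$. Thus $\omega_\beta=-\kappa n_s$, so $\kappa\ne0$ and $A(\beta,\beta)=-\kappa$.

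Exchange the roles of the bonds, replacing $(\alpha,\beta)$ by $(-\beta,-\alpha)$. The first step then gives $\kappa=-r'\kappa/2$ for some $r'\ge0$, which is impossible. Hence $a=\kappa=0$, and $A(\beta,\beta)=0$ by symmetry. $\square$

**Lemma B.2.** *If $A_{jj}\ne0$, then $\omega_k\ne0$ for each adjacent bond $k$.*

*Proof.* Suppose $a\ne0$ and $\omega_\beta=0$, so that $\kappa=0$. Take $P=n_sx^\beta$, for which $\tilde P=(n_s+\omega\sigma)x^\beta$. Along a complex orbit of $Q$, $n$ is constant and $u$ is proportional to $e^{\omega t}$. Equation (B.3) reads

$$-\frac{\mathrm d\tilde g}{\mathrm du}=\frac{\{n_sx^\beta,\tilde f\}}{\omega u}+\frac{\{x^\beta,\tilde f\}}{1+au/2}+\frac{x^\beta\{\log u,\tilde f\}}{(1+au/2)^2}.$$

The numerators have frequency zero, so they are constant on the orbit.

By (B.2), $\tilde g$ on the orbit is a finite linear combination of functions $u^\gamma(1+au/2)^{\gamma'}$. When it is expanded about $u=0$ or $u=-2/a$, its derivative has no term of exponent $-1$. Hence both $n_sx^\beta$ and $x^\beta$ commute with every $\tilde f$. Since $\{n_sx^\beta,x^\beta\}=x^{2\beta}\ne0$, this contradicts Lemma A.2. $\square$

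If all $A_{jk}$ vanish, then $Q$ vanishes on the hyperplane $\sum_jn_j=0$, and $H$ is in family (0).

Otherwise some $A_{jj}$ is non-zero. Indeed, if $A_{jj}=0$ and $A_{jk}\ne0$, then $\omega_j$ and $\omega_k$ are independent, contrary to Lemma B.1.

By the two lemmas, each bond $k$ adjacent to $j$ has $\omega_k=c\,\omega_j$ with $c\ne0$. Then $A_{kk}=c^2A_{jj}\ne0$. By induction along the chain, every $\omega_k$ is a non-zero multiple of one linear form $h$, and $h(\alpha_k)\ne0$.

The symmetry of $A$ gives $\omega_k=2Uh(\alpha_k)h$ for a single constant $U\ne0$. So $Q-Uh^2$ is annihilated by all $\partial_{\alpha_k}$, and is a multiple of $\big(\sum_j n_j\big)^2$. This proves Proposition 1.

## C Proof of Proposition 2

Subtract $WN^2$ from $H$ and divide by $U$, so that

$$H=\eta^2+T,\qquad T=\sum_qT_q,\qquad[\eta,T_q]=qT_q.$$

Call $q$ the *charge*. Here $T_0$ is the potential term, and bond $j$ contributes one monomial to each of $T_{\pm(h_j-h_{j+1})}$. Write $h=\sum_jh_jn_j$.

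First suppose that $h$ is a multiple of a single $n_s$. Then $L=3$ and $s=2$. Rotate modes 1 and 3 so that only one of the new modes is coupled to site 2. The amplitude between the new modes is a non-zero multiple of $\mu_1-\mu_3$. If $\mu_1\ne\mu_3$, the result is a chain contradicting Lemma B.2. If $\mu_1=\mu_3$, the proposition holds because $T_+^2=0$.

From now on, $h$ is not a multiple of any $n_s$.

### C.1 The form of a conserved operator

Embed $\mathcal A$ in the algebra generated by $N_j$ and $x_j^{\pm1}$, through $b_j^\dagger=x_j$ and $b_j=x_j^{-1}N_j$. Choose $v\in\mathbb R^L$ with $h(v)=1$, and put $\hat m_j=N_j-v_j\eta$. Assign

$$\deg x_j=0,\qquad\deg\eta=1,\qquad\deg\hat m_j=2.$$

The leading symbols lie in $\mathcal G[p]$. Here $p$ is the symbol of $\eta$, and $\mathcal G=\mathbb C[m][x^{\pm1}]$ with $m$ ranging over the hyperplane $h=0$. The symbol of a one-body operator is its usual bilinear function restricted to $h=0$, and is denoted by the same letter. No $m_j$ vanishes identically, so every tunneling monomial has a non-zero symbol.

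Let $\delta x^\lambda=h(\lambda)x^\lambda$, and let $\mathcal S$ be the kernel of $\delta$ in $\mathcal G$. Let $\hat{\mathcal S}\subset\hat{\mathcal G}$ be the corresponding operator algebras, built from $x$ and $\hat m$.

Commutators in $\hat{\mathcal G}$ lower the degree by two and define a Poisson bracket on $\mathcal G$. For $\delta$-invariant functions this is the usual bracket restricted to $h=0$. It is thus the bracket of the reduced phase space $\Sigma$, which is locally the quotient of $h=0$ by the flow of $h$ and has dimension $2L-2$.

General commutators lower the degree by at least one. The symbol of $H$ is $E=p^2+T$, and $\operatorname{ad}H$ induces the derivation $D=2p\delta-(\delta T)\partial_p$. Every symbol is uniquely $g_0+pg_1$ with $g_0,g_1\in\mathcal G[E]$. The first term contains the even degrees and the second the odd degrees. With $\delta$ acting at fixed $E$,

$$D(g_0+pg_1)=2p\,\delta g_0+\Lambda g_1,\qquad\Lambda g=2(E-T)\delta g-(\delta T)g.\tag{C.1}$$

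Let $\bar q>0$ be the largest charge in $T$. If the largest charge of $g$ is $q\ge0$, then $\Lambda g$ has the non-zero component $-(2q+\bar q)T_{\bar q}\,g_q$. The analogous statement holds for the smallest charge. Therefore $\Lambda$ is injective and $\ker D=\mathcal S[E]$. Moreover, for $q\ge0$:

(∗) If the charges of $\Lambda g$ lie in $[-q-\bar q,q+\bar q]$, then those of $g$ lie in $[-q,q]$.

One further rule is needed. Let $\Phi=\Phi^0+\eta\Phi^1$, where $\Phi^0,\Phi^1\in\hat{\mathcal S}$ have symbols $\phi,\chi$ in degrees $e$ and $e-2$. For a one-body operator $Y$, the commutator $[\Phi,Y]$ has degree at most $e$. Its symbol in that degree is

$$\xi(Y)=\{\phi,Y\}+\chi\,\delta Y.\tag{C.2}$$

**Lemma C.1.** *If $F$ commutes with $H$, then its degree $d$ is even and*

$$F=\sum_kH^k\Phi_k+F',\qquad\deg F'\le d-2.$$

*Each $\Phi_k$ has the form above with $e=d-2k$. Its derivation $\xi_k$ annihilates every $T_q$, and $\deg[H,\Phi_k]\le d-2k-1$.*

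*Proof.* The leading symbol of $F$ lies in $\ker D$, so it is $\sum_kE^k\phi_k$ with $\phi_k\in\mathcal S$. Lift $\phi_k$ to $\Phi^0_k\in\hat{\mathcal S}$. The symbol of $F-\sum_kH^k\Phi_k^0$ in degree $d-1$ has the form $pg$.

The degree $d$ part of $[H,F]=0$ is $\Lambda g=\sum_kE^k\{\phi_k,T\}$. By (∗), $g=\sum_kE^k\chi_k$ with $\chi_k\in\mathcal S$. Then $\Lambda g=-g\,\delta T$, so $\xi_k(T)=0$. Separate the charges, and lift $\chi_k$ to $\Phi_k^1$. The last assertion follows from $[H,\Phi_k]=[T,\Phi_k]$ and (C.2). $\square$

**Lemma C.2.** *Suppose two locally defined $\delta$-invariant functions are annihilated by all the $\xi_k$ arising from $\mathcal Z$. Then they commute on $h=0$.*

*Proof.* Take $F\in\mathcal Z$ and $F^*\in\mathcal C$, of degrees $d$ and $d^*$, and decompose both by Lemma C.1. In $[F,F^*]$, every term containing $F'$, $F^{*\prime}$, $[H,\Phi_k]$ or $[H,\Phi_l^*]$ has degree at most $d+d^*-3$. The part of degree $d+d^*-2$ therefore gives $\sum_{k,l}E^{k+l}\{\phi_k,\phi^*_l\}=0$.

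So at fixed $E$ the symbols of $\mathcal C$ and $\mathcal Z$ commute on $\Sigma$. Fixing a generic $E$ lowers each rank by at most one. By Lemma A.1 the ranks on $\Sigma$ sum to at least $2L-2$, and Lemma A.2 applies. $\square$

### C.2 The profile and the tilt

For non-zero charges $q,q',q''$, apply Lemma C.2 to the differences of the functions $q^{-1}\log T_q$. This gives

$$q''T_{q''}\{T_q,T_{q'}\}+qT_q\{T_{q'},T_{q''}\}+q'T_{q'}\{T_{q''},T_q\}=0\qquad\text{on }h=0,\tag{C.3}$$

where the brackets are the usual ones. The identity holds separately for each power $x^\lambda$.

Two tunneling monomials on different bonds commute unless they are *composable*, meaning of the form $z_iw_s$ and $z_sw_l$. In that case their bracket is their product times $\pm1/n_s$.

Group the bonds into classes according to $|h_j-h_{j+1}|$. Suppose that two adjacent bonds lie in different classes, and that the class of the first contains another bond. Choose a monomial $X$ of charge $q$ on the first bond, and $X'$ of charge $-q$ on the other bond of its class. On the adjacent bond choose $X''$ composable with $X$, and let $q''$ be its charge.

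Take $q'=-q$ in (C.3). The vectors $\alpha_j$ are independent, so only this triple contributes to the power of $x$ carried by $XX'X''$. Dividing by $XX'X''$ leaves a sum of terms $\text{const}/n_s$, with one non-zero term for each composable pair. This sum must vanish on $h=0$.

One term cannot vanish, and three cannot occur in a chain. If there are two, the monomials form a directed path through four consecutive sites, and $h$ is supported on the middle two. The total charge of the path is then zero. But it equals $q''\ne0$, a contradiction.

Thus each of the two classes consists of one bond. Label the three sites 1, 2, 3, and take $q=-q'=h_1-h_2$ and $q''=h_2-h_3$. Then (C.3) says that $q''(n_1-n_2)+qn_1$ vanishes on $h=0$. So $h$ involves only $n_1$ and $n_2$. By symmetry it involves only $n_2$ and $n_3$, so it is a multiple of $n_2$. This case was excluded.

Hence there is only one class. Rescale so that $h_{j+1}-h_j=\pm1$, and write $T=T_0+T_++T_-$ with $T_\pm=\sum_j X_j^\pm$, where $X_j^\pm$ is the term on bond $j$. Put $C=T_+T_-$ and $\tau_j=(\mu_j-\mu_{j+1})/(h_j-h_{j+1})$. Lemma C.2 gives

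$$0=\{T_0,C\}=\sum_{i,j}(\tau_j-\tau_i)X_j^+X_i^-\qquad\text{on }h=0.$$

The terms with $i\ne j$ carry distinct powers of $x$, so all $\tau_j$ are equal. Therefore $\mu_j=\mu h_j+\nu$.

### C.3 The Serre relation

After adding a linear function of $N$,
$$H=\tilde\eta^2+T_++T_-,\qquad\tilde\eta=\eta+\mu/2.$$
Lemmas C.1 and C.2 are now applied to this Hamiltonian, for which the symbol $T$ is $T_++T_-$. Put $K=[T_+,T_-]$, $K_\pm=[T_\pm,K]$, and

$$\Gamma=\Gamma_0-\tfrac12(K_+-K_-),\qquad\Gamma_0=\tfrac12(T_+T_-+T_-T_+)+\tilde\eta K.$$

Direct calculation gives

$$[T_\pm,\Gamma_0]=(\tilde\eta\mp\tfrac12)K_\pm,\qquad[\tilde\eta^2,K_\pm]=\pm(2\tilde\eta\mp1)K_\pm,\qquad[T_-,K_+]=[T_+,K_-].$$

Since $\Gamma_0$ commutes with $\eta$, it follows that

$$[H,\Gamma]=Y=Y_++Y_-,\qquad Y_\pm=-\tfrac12(\operatorname{ad}T_\pm)^3T_\mp.\tag{C.4}$$

The $Y_\pm$ are one-body operators of charge $\pm2$.

Take $F\in\mathcal Z$ as in Lemma C.1. Put $Y^{(k)}=\sum_{i=0}^{k-1}H^iYH^{k-1-i}$, so that $[H^k,\Gamma]=Y^{(k)}$ and $[H^k,Y]=[H,Y^{(k)}]$. Define

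$$\Xi=[F,\Gamma]-\sum_kY^{(k)}\Phi_k=\sum_kH^k[\Phi_k,\Gamma]+[F',\Gamma].$$

The operator $\Gamma$ has degree 4, and $\Gamma_0$ has symbol $C$. Since $\{\phi_k,C\}=0$, one has $\deg\Xi\le d+1$. The Jacobi identity gives $[H,[F,\Gamma]]=[F,Y]$, and hence

$$[H,\Xi]=\sum_kH^k[\Phi_k,Y]+[F',Y]-\sum_kY^{(k)}[H,\Phi_k].\tag{C.5}$$

The first sum has degree at most $d$. The other terms have degree at most $d-1$.

The symbol of $\Xi$ in degree $d+1$ therefore lies in $\ker D$. It vanishes, because $d+1$ is odd. The symbol in degree $d$ also lies in $\ker D$, and so equals $\sum_lE^l\psi_l$ with $\psi_l\in\mathcal S$. Subtract its lift as in Lemma C.1, and let $pg$ be the symbol of the remainder in degree $d-1$. The degree $d$ part of (C.5) is

$$\Lambda g=\sum_kE^k\xi_k(Y_++Y_-)-\sum_lE^l\{T_++T_-,\psi_l\}.$$

The last sum has charges $\pm1$. By (∗), the charges of $g$ lie in $[-1,1]$. The components of charge $2$, $-2$ and $0$ give

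$$-3T_+g_1=\sum_kE^k\xi_k(Y_+),\qquad3T_-g_{-1}=\sum_kE^k\xi_k(Y_-),\qquad T_+g_{-1}=T_-g_1,$$

where $g_{\pm1}$ now denote the components of $g$ of charge $\pm1$. Eliminate $g_{\pm1}$ and use $\xi_k(T_\pm)=0$. This shows that every $\xi_k$ annihilates the $\delta$-invariant function

$$\rho=T_-^2Y_++T_+^2Y_-.$$

By Lemma C.2, $\{C,\rho\}=0$ on $h=0$. The polynomial $h(z,w)$ is irreducible, so this also holds at points where some $z_j$ vanish.

Suppose that the matrix $Y_+$ has a non-zero entry $(i,j)$, so that $h_i-h_j=2$. At the point $z=e_i$, $w=e_j$, one has $h=T_+=0$ and $Y_+\ne0$. The Hamiltonian flow of $T_+$ preserves $h=T_+=0$. It is polynomial in the time $t$, because the matrix $T_+$ is nilpotent.

Let $y(t)$ be the value of $T_-$ along the orbit through this point. Then $Y_+=-y'''/2$, so $y'''(0)\ne0$. On the orbit $\{C,\rho\}=T_-\{T_+,\rho\}$, and therefore

$$y\,(y^2y''')'=0.$$

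This is impossible for a polynomial $y$ of degree at least three. Hence $Y_+=0$, which is (3.1). This proves Proposition 2.
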